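# Nonergodic delocalized eigenstates of quantum neural networks in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics on small systems suggest that highly excited states of the quantum Hopfield model in a weak transverse field $h$ are delocalized but nonergodic. We prove this in the thermodynamic limit, for every fixed number $p\ge3$ of patterns, in the permutation-symmetric sector where it was observed. For almost every small $h$, all but a fraction $O(h^\kappa)$ of the eigenstates violate the eigenstate thermalization hypothesis, where $\kappa>0$ depends only on $p$. The field-averaged spectrum shows no level repulsion at any polynomially small scale. With an infinitesimal random longitudinal field, we also identify all but a fraction $O(h^\kappa)$ of the eigenvectors. The mechanism is not a decay of correlations between clusters, which we show does not persist. Frustration leaves exact resonances, and quantum fluctuations lift them with a definite sign.

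*Introduction –* An isolated many-body system is expected to act as its own heat bath. The eigenstate thermalization hypothesis (ETH) [1] expresses this by requiring few-body expectation values in excited eigenstates to depend on the energy alone. Many-body localization [2], quantum scars [3] and glassy clustering [4] are known ways for it to fail. Much of the evidence for such failures is numerical, and its fate at large sizes is hard to judge.

Wu and Cai [5] proposed another example, the Hopfield network [6] in a transverse field. They diagonalized the model with four patterns in its permutation-symmetric sector. At weak field, in the middle of the spectrum, they found Poisson-like level statistics, ETH violation and delocalization in Fock space. They described these states as paramagnetic and attributed them to a decoupling of spin clusters.

In such sectors $1/N$ acts as Planck's constant, and Mori conjectured that eigenstates reflect classical time averages [7]. Kolmogorov–Arnold–Moser (KAM) tori are known to carry approximate eigenstates [8]. For true eigenstates, Gomes proved that quantum ergodicity fails for almost every parameter in generic KAM families [9]. Gomes and Hassell obtained positive mass on individual tori in two dimensions [10], and Yuan and Li treated higher dimensions [11]. These theorems assume a nondegenerate unperturbed Hessian and a perturbation with a nonconstant first-order average. The Hopfield model satisfies neither assumption.

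In this work we prove a degenerate quantum KAM theorem for the model. We use it to establish the nonergodicity reported in Ref. [5] as $N\to\infty$ at fixed small field, and to correct the proposed mechanism.

*Model and method –* We consider $N$ spins 1/2 with

$$H=-\frac1{2N}\sum_{i\ne j}(\xi_i\cdot\xi_j)\,\hat s_i^z\hat s_j^z-h\hat S^x,\qquad \xi_i\in\{\pm1\}^p,$$

where $\hat S^x=\sum_i\hat s_i^x$ and $p\ge3$ is fixed. Flip spins so that every $\xi_i^1=1$. The sites then form $K=2^{p-1}$ clusters $a$, with pattern vectors $\xi_a$ and sizes $N_a$. We assume only that $N_a/N\to1/K$, which holds almost surely for random patterns.

As in Ref. [5], we take every cluster spin to be maximal. This sector has dimension $D=\prod_a(N_a+1)$ and a basis $|m\rangle$ labelled by the eigenvalues $m_a$ of $\hat S_a^z$. With $\hat I_a=\hat S^z_a/N$, and up to a constant,

$$\mathsf H=H/N=H_0(\hat I)-h\hat S^x/N,\qquad H_0(I)=-\tfrac12I\cdot GI,\qquad G_{ab}=\xi_a\cdot\xi_b .$$

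The points $I=m/N$ are the centres of cells of side $1/N$. These cells tile $Q=\prod_a[-\sigma_a,\sigma_a]$, where $\sigma_a=(N_a+1)/2N$. We write $e_n$ for the eigenvalues of $\mathsf H$. For large $N$, $H_0$ ranges over $[-1/8,0]$, so the normalized energy of Ref. [5] is $\epsilon=1+8e_n+O(h)$.

The local fields are $\Omega=GI$. Since $G$ has rank $p<K$, they obey exact resonances. For $p=3$, for instance, $\Omega_{+++}+\Omega_{+--}=\Omega_{++-}+\Omega_{+-+}$. The resonances are lifted by the second-order energy

$$H_2(I)=-\sum_a\left[\frac{I_a}{2\Omega_a}+\frac{p(\sigma_a^2-I_a^2)}{4\Omega_a^2}\right].$$

Along a unit vector $v\in\ker G$, both $H_0$ and $\Omega$ are constant, whereas

$$\partial_v^2H_2=\frac p2\sum_a\frac{v_a^2}{\Omega_a^2}\ge\frac1{2p}.\tag{1}$$

Let $Q_\eta\subset Q$ be the set where $\sigma_a-|I_a|$, $|\Omega_a|$ and $|\Omega_a\pm\Omega_b|$ ($a\neq b$) are all at least $\eta$. It omits a volume $O(\eta)$. To vary the couplings, introduce $y=(y_0,\dots,y_K)$ and

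$$\mathsf H(y)=H_0(\hat I)-h(1+y_0)\hat S^x/N+h^2\sum_{a=1}^Ky_a\hat I_a .$$

We always take $N\to\infty$ at fixed $h$. Constants in estimates in $h$ depend only on $p$ unless indicated, while those in estimates in $N$ may depend on $h$. A quantity is *negligible* if it is $O(N^{-M})$ for every $M$.

**Theorem 1.** Let $\kappa=1/[100(K+8)]$ and $q=1/\lfloor h^{-\kappa}\rfloor$. There is $h_0(p)>0$ such that, for $0<h<h_0$ and large $N$, the following objects exist:

- a set $\mathcal G$ of labels with $m/N\in Q_q$, omitting a fraction $O(h^\kappa)$ of all labels;
- a real function $w(I,y)$ on $\mathbb R^K\times\{|y|_\infty\le N^{-1/2}\}$ with $\|w\|_{C^3}\le h^{1/2}$;
- for each such $y$, an orthonormal basis $\{\phi_m\}$, with $\phi_m$ supported on labels $|m'-m|_\infty\le q^5N$.

For $m\in\mathcal G$, the norm $\|(\mathsf H(y)-\mathcal E_m)\phi_m\|$ is negligible, where $\mathcal E_m=\mathcal E(m/N,y)$ and

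$$\mathcal E(I,y)=H_0+h^2\Big[(1+y_0)^2H_2+\sum_ay_aI_a+w\Big].\tag{2}$$

The estimates are uniform in $m$ and $y$, and locally uniform in $h$.

The proof is in the Supplementary material. We will repeatedly use one consequence. Let $P$ project onto the span of $\{\phi_m:m\in\mathcal G\}$. Then $\mathsf H(y)$ differs by a negligible norm from

$$\sum_{m\in\mathcal G}\mathcal E_m|\phi_m\rangle\langle\phi_m|+(1-P)\mathsf H(y)(1-P).$$

By Weyl's inequality, the $\mathcal E_m$ are therefore *matched* one-to-one with true eigenvalues, up to negligible errors.

*Spin-glass order at high energy –* Ref. [5] identifies the paramagnet by the boundedness of $\chi_n=N^{-1}\sum_{ij}\langle n|\hat s_i^z\hat s_j^z|n\rangle^2$. The Cauchy–Schwarz inequality gives

$$2|\langle H_0\rangle_n|\le p\,(\chi_n/N)^{1/2},\qquad\text{while}\qquad |\langle H_0\rangle_n|\ge|e_n|-h/2 .$$

Thus $\chi_n$ is proportional to $N$ at every fixed energy density below $-h/2$. For small $h$ this includes the window $\epsilon\in[0.45,0.55]$ studied in Ref. [5]. Our theorems cover those states, but at large $N$ they are not paramagnetic by this criterion.

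*Ergodicity breaking: absence of level repulsion –* Fix a sector of the parity $|m\rangle\mapsto|-m\rangle$, with $D'\sim D/2$ levels. For an interval $\mathcal W$, define

$$R(s)=\frac1{D'}\#\{(n,n'):n\ne n',\ e_n\in\mathcal W,\ |e_n-e_{n'}|\le s/D'\}.$$

Let $\rho$ be the probability density of $H_0(I)$ for $I$ uniform in $[-1/2K,1/2K]^K$. Independent levels with this density give $R=2s\int_{\mathcal W}\rho^2$. The Gaussian orthogonal ensemble gives $R=O(s^2)$.

**Theorem 2.** Fix $\mathcal W$ and $\delta>0$. For all small enough $h$, every $M$ and all large $N$, the average of $R(s)$ over fields in $[h,h+hN^{-1/2}]$ is at least

$$(1-\delta)\,2s\int_{\mathcal W}\rho^2\qquad\text{for all } N^{-M}\le s\le1 .$$

Zelditch used a parameter average to obtain pair correlations of integrable maps [12]. Here we apply that idea to a nonintegrable spectrum.

*Proof.* Set $y_a=0$ for $a\geq1$. If $m\in\mathcal G$ has $\Omega_1>0$, then $\phi_m$ is supported in $\Omega_1>0$. The normalized even parts of these vectors are thus orthonormal approximate eigenstates, and so are the odd parts. By matching, it suffices to count pairs of such labels with $|\mathcal E_m-\mathcal E_{m'}|\le\Delta$, where $\Delta=(1-o(1))s/D'$.

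Fix a small $\eta$ and take $h$ small relative to it. Let $\mathcal A_i$ consist of the $I\in Q_\eta$ such that $\Omega_1>0$, $i\eta\le H_2<(i+1)\eta$, and $H_0$ lies at least $\eta$ inside $\mathcal W$. Only finitely many of these sets are nonempty. Let $\mathcal A_i'$ be the union of the cells of the labels in $\mathcal G$ with $m/N\in\mathcal A_i$.

Take $I\in\mathcal A_i'$ and $I'\in\mathcal A'_{i'}$ with $|i-i'|\ge2$. By Eq. (2), $F=\mathcal E(I,y_0)-\mathcal E(I',y_0)$ satisfies $|\partial_{y_0}F|\ge h^2\eta$. Hence $\{y_0:|F|\le\Delta\}$ is an interval. Moving $I,I'$ within their cells shifts it by $O(1/N)$ and multiplies its length by $1+o(1)$. After discarding a length $N^{-3/4}$ at each end of $[0,N^{-1/2}]$, we may therefore replace the sum over labels by an integral. The averaged $R$ is at least $1-o(1)$ times the $y_0$-average of

$$D'\sum_{|i-i'|\ge2}\iint_{|e-e'|\le\Delta}\rho_i^h(e)\rho_{i'}^h(e')\,de\,de' .\tag{3}$$

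Here $\rho_i^h$ is the density of $\mathcal E$ on $\mathcal A_i'$, with volume measured in units of $|Q|/2$.

On $\mathcal A_i$ we have $\partial_1H_0\le-\eta$, and $\mathcal E\to H_0$ in $C^1$ as $h\to0$. Using $\mathcal E$ as a coordinate in place of $I_1$ shows that the $\rho_i^h$ are bounded in terms of $\eta$ alone. It also shows that they converge in $L^1$, as $N\to\infty$ and then $h\to0$, to the density $\rho_i$ of $H_0$ on $\mathcal A_i$. So (3) divided by $2s$ tends to $\sum_{|i-i'|\ge2}\int\rho_i\rho_{i'}$, uniformly in $s$.

By Eq. (1), the distribution of $H_2$ conditioned on $H_0$ has no atoms. The last sum therefore tends to $\int_{\mathcal W}\rho^2$ as $\eta\to0$. ∎

*Breaking of the eigenstate thermalization hypothesis –* We next treat exact eigenstates of the original Hamiltonian, with no averaging. Put $x_n=\langle n|\hat S^x|n\rangle/N$.

**Theorem 3.** Fix the sequence of pattern sets. For almost every $h<h_0$, the following hold for large $N$ in any orthonormal eigenbasis of the sector.

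(a) All but a fraction $O(h^\kappa)$ of the eigenstates correspond one-to-one to points $I=m/N$, with

$$e_n=H_0(I)+h^2H_2(I)+O(h^{5/2}),\qquad x_n=-2hH_2(I)+O(h^{3/2}).$$

(b) On average over $n$, all but $O(h^\kappa)$ of the weight of $|n\rangle$ lies on labels with

$$|H_0(I)-e_n|+|H_2(I)+x_n/2h|\le h^\kappa .$$

(c) For every continuous function $\Phi$,

$$\lim_{\tau\to0}\limsup_{N\to\infty}\frac1D\#\{n:|x_n-\Phi(e_n)|\le\tau\}=O(h^\kappa).$$

Even the weak ETH would make the limit in (c) equal to one for some $\Phi$. Part (b) says that $H_2$ acts as a second quantum number, confining a typical eigenstate to a thin slice of its energy shell. The proof uses the motion of levels with a parameter, an idea due to Hassell [13] and applied to KAM systems in Ref. [9].

*Proof.* Cover a compact range of fields by $O(N^{1/2})$ intervals $h=h_*(1+y_0)$, $0\le y_0\le N^{-1/2}$. Apply Theorem 1 at each $h_*$, with $y_a=0$ for $a\ge1$. Let $\Delta$ be the square root of a negligible bound on the errors in Theorem 1 and in the matching.

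Order the eigenvalues increasingly. They are piecewise analytic in $y_0$, and outside finitely many crossings $\partial_{y_0}e_n=-h_*x_n$ for any choice of eigenvectors [14]. The sum of the lowest $n$ eigenvalues is concave, with slope at most $D$ in modulus. Thus, for $f=e_n-\mathcal E_m$, the total variation of $f'$ is $O(D)$.

Let $\tilde f$ be $f$ clipped to $[-\Delta,\Delta]$. Integration by parts gives

$$\int_{|f|\le\Delta}f'^2\,dy_0=\int f'\,d\tilde f\le\Delta\,(2\sup|f'|+\operatorname{Var}f')=O(D\Delta).$$

So the set where $|f|\le\Delta$ and $|f'|>1/N$ has negligible measure. This remains true after summing over $n$, $m$ and the intervals. By the Borel–Cantelli lemma, for almost every $h$ and all large $N$,

$$m\in\mathcal G,\quad|e_n-\mathcal E_m|\le\Delta\quad\Longrightarrow\quad x_n=-h_*^{-1}\partial_{y_0}\mathcal E_m+O(1/N).\tag{4}$$

Matching and Eq. (2) now give (a).

For (b), the overlap $\langle\phi_m|n\rangle$ with $m\in\mathcal G$ is negligible unless $|e_n-\mathcal E_m|\le\Delta$. In that case Eq. (4) applies. Since $H_2$ varies by $O(q^2)$ on the support of $\phi_m$, this support lies in the stated set. The weight outside the range of $P$ averages to $\operatorname{Tr}(1-P)/D=O(h^\kappa)$.

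For (c), choose a unit vector $v\in\ker G$. By Eq. (1), the part of $Q_q$ where $|\partial_vH_2|\le q$ has volume $O(q)$. On the rest, the Jacobian of $(\mathcal E,h_*^{-2}\partial_{y_0}\mathcal E)$ in the directions $I_1$ and $v$ is

$$-2(1+y_0)\,\Omega_1\,\partial_vH_2+O(h^{1/2}).$$

Its modulus is at least $q^2$. The map also has a $C^2$ bound independent of $N$. By the inverse function theorem on balls of $N$-independent radius, it sends volume to a planar density bounded independently of $N$.

The strip $|x-\Phi(e)|\le2\tau$ over a bounded energy range has area $O(\tau)$. Using Eq. (4), and replacing labels by their cells, the fraction in (c) is at most $O(h^\kappa)+C(h)\tau+o(1)$. ∎

*Structure of the nonergodic eigenstates –* Let $\mathcal S_n$ be the Shannon entropy of $|n\rangle$ in the basis of $2^N$ spin configurations, and put $\hat z_a=\hat S_a^z/N_a$. Each $|m\rangle$ is a uniform superposition of $\prod_a\binom{N_a}{N_a/2+m_a}$ configurations. Therefore

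$$\mathcal S_n/N=\Big\langle K^{-1}\sum_a\mathsf s(\tfrac12+\hat z_a)\Big\rangle_n+o(1),\tag{5}$$

where $\mathsf s(x)=-x\ln x-(1-x)\ln(1-x)$. A state with $\mathcal S_n\le\tau N$ has at least half its weight on labels where the function in brackets is at most $3\tau$. There are at most twice as many such states as labels, and this fraction vanishes as $\tau\to0$. Typical eigenstates thus spread over exponentially many configurations.

To identify individual eigenvectors we remove accidental degeneracies with an infinitesimal field.

**Theorem 4.** Let $0<h<h_0$, $M\ge1$ and $y_0=0$. Let $y_1,\dots,y_K$ be independent and uniform in $[-N^{-M},N^{-M}]$. With probability $1-O(N^{-2})$, all but a fraction $O(h^\kappa)$ of the eigenvalues of $\mathsf H(y)$ are simple and have an eigenvector negligibly close to some $\phi_m$, $m\in\mathcal G$.

*Proof.* For distinct $m,m'\in\mathcal G$, choose $a$ maximizing $|m_a-m'_a|$. By Eq. (2), $\partial_{y_a}(\mathcal E_m-\mathcal E_{m'})$ has a fixed sign and modulus at least $h^2/2N$. Put $\Delta=N^{-M-2K-3}$. A union bound over at most $N^{2K}$ pairs shows that the intervals $[\mathcal E_m-\Delta,\mathcal E_m+\Delta]$ are disjoint with probability $1-O(N^{-2})$.

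We now count eigenvalues in these intervals, as in Ref. [10]. Each contains at least one, so at most $D-|\mathcal G|$ contain more than one. In every other interval, the component of $\phi_m$ orthogonal to the unique eigenvector is at most $\|(\mathsf H(y)-\mathcal E_m)\phi_m\|/\Delta$, which is negligible. ∎

These eigenstates have frozen cluster magnetizations $z_a=m_a/N_a$. Up to $O(h^\kappa)$, the support property of $\phi_m$ gives

$$\langle\hat s_i^z\hat s_j^z\rangle_n=z_az_b\quad(i\in a,\ j\in b,\ i\ne j),\qquad \frac{\chi_n}N=\Big(\frac1K\sum_az_a^2\Big)^2,\qquad M_n=\Big|\frac1K\sum_az_a\Big| .$$

Here $M_n=N^{-1}\langle(\hat S^z)^2\rangle_n^{1/2}$ is the order parameter of Ref. [5]. It fluctuates by an amount of order one at fixed energy. Across the sector, the $z_a$ become independent and uniform on $[-1/2,1/2]$ as $h\to0$. Equation (5) then gives $\mathcal S_n/N$ for each state, and its mean corresponds to the fractal dimension $1/(2\ln2)$.

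Ref. [5] reports an exponential decay with $N$ of $\zeta$, the ratio of mean squared intercluster to intracluster correlations. Averaged over the sector, these two quantities instead tend to $1/144$ and $1/80$ as $h\to0$, with ratio $5/9$. Only the *connected* correlations are small.

The persistence of intercluster correlations is not caused by the added field. In the original model with $p\ge4$, every eigenstate satisfies

$$\sum_{a\ne b}G_{ab}\langle\hat I_a\hat I_b\rangle_n=-2\langle H_0\rangle_n-p\sum_a\langle\hat I_a^2\rangle_n\ge\frac{1/2-\epsilon}4-O(h).$$

For small $h$, this is bounded away from zero on a fixed fraction of the window $\epsilon\in[0.45,0.55]$. So $\zeta$ cannot tend to zero there.

*Discussion –* The nonergodicity does not require an energy barrier. The overlap vectors $\sum_a\xi_aI_a$ fill a convex body whose limiting support function is $(2K)^{-1}\sum_a|\xi_a\cdot v|$. By the sharp Khintchine inequality [15], this is at least $|v|/\sqrt8$. Since $\epsilon=1-4|\sum_a\xi_aI_a|^2$ at $h=0$, every energy shell with $\epsilon>1/2$ is connected.

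There is also a dynamical consequence for every $h<h_0$. Evaluating the trace in the basis $\phi_m$ gives

$$D^{-1}\operatorname{Tr}\,[\hat I_a(t)-\hat I_a]^2=O(h^\kappa)\qquad\text{for }|t|\le N^M,$$

for any fixed $M$. In the setting of Theorem 4, this holds for all times.

Wu and Cai asked whether breaking the permutation symmetry immediately restores ergodicity. We can answer in part. Add a fixed field $-\sum_i\vartheta_i\hat s_i^z$ that splits the clusters into finitely many macroscopic blocks, with $\vartheta$ constant on each. In the new maximal-spin sector, $\Omega=GI+\vartheta$. The proofs of Theorems 1 and 4 need only that $G\ge0$ has diagonal entries $p$, and that none of $\Omega_a$ and $\Omega_a\pm\Omega_b$ vanishes identically. Both theorems therefore survive, with constants depending on the splitting and the field.

*Conclusion and outlook –* At weak fixed field, the symmetric sector of the quantum Hopfield model remains delocalized and nonergodic as $N\to\infty$, for every $p\ge3$. Its origin is the convexity (1), which stabilizes the resonances left by frustration.

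Our threshold $h_0$ is small, and we do not claim that it reaches the value $0.1$ used in Ref. [5]. Theorem 2 is a lower bound on pair correlations and does not give the full Poisson spacing law. The strong-field regime, the removal of the infinitesimal field in Theorem 4, and the complete breaking of permutation symmetry remain open.

## Supplementary material: proof of Theorem 1

We follow Arnold's strategy of lifting a degeneracy before iterating [16]. The commutator estimates are uniform in $1/N$, in the spirit of Ref. [17]. We carry out the iteration on the finite matrix, cube by cube. Throughout, $h$ is small and $N$ is large.

### A. Symbols and conjugation

A symbol is a trigonometric polynomial $\alpha=\sum_k\alpha_k(I,y)e^{ik\cdot\theta}$ with $k\in\mathbb Z^K$. Its degree is the largest $|k|=\sum_a|k_a|$ present. It is real if $\alpha_{-k}=\overline{\alpha_k}$ at real points. Define

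$$\langle m+k|\operatorname{Op}\alpha|m\rangle=\alpha_k\big((m+k/2)/N,\,y\big).$$

The standard spin matrix elements show that $\mathsf H(y)$ has exactly the symbol

$$H_0+hV+h^2\sum_ay_aI_a,\qquad V=-(1+y_0)\sum_a\sqrt{\sigma_a^2-I_a^2}\,\cos\theta_a .$$

For a cube $B\subset Q_q$, let $\Pi_B$ project onto the labels with $m/N\in B$. Let $B[r]$ be the complex $r$-neighbourhood of $B\times\{0\}$ in the variables $(I,y)$, in the maximum norm. For holomorphic coefficients set

$$\|\alpha\|_{r,u}=\sum_ke^{u|k|}\sup_{B[r]}|\alpha_k| .$$

We will always have $r\ge N^{-1/10}$ and degrees at most $N^{1/4}$. Then $\|\operatorname{Op}(\alpha)\Pi_B\|\le\|\alpha\|_{r,u}$. The commutator $iN[\operatorname{Op}\gamma,\operatorname{Op}\alpha]$ has the symbol

$$\operatorname{ad}_\gamma\alpha=iN\sum_{k,k'}e^{i(k+k')\cdot\theta}\Big[\gamma_k\big(I+\tfrac{tk'}{2N}\big)\,\alpha_{k'}\big(I-\tfrac{tk}{2N}\big)\Big]_{t=-1}^{t=1}.\tag{S1}$$

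In particular, if $Z$ is independent of $\theta$, then

$$(\operatorname{ad}_\gamma Z)_k=-i\bar\omega_k\gamma_k,\qquad\bar\omega_k=\int_{-1/2}^{1/2}k\cdot\nabla Z(I+tk/N)\,dt.\tag{S2}$$

Put $\ell=\lfloor N^{1/10}\rfloor$ and $\lambda=6\|\gamma\|_{3r,2u}/(ru)$.

**Lemma 1.** For $l\le\ell+1$, we have $\|\operatorname{ad}_\gamma^l\alpha\|_{r,u}\le l!\,\lambda^l\,\|\alpha\|_{3r,2u}$.

*Proof.* Write the bracket in (S1) as the integral of its $t$-derivative. Each term is then bounded by suprema of $|k'\cdot\nabla\gamma_k||\alpha_{k'}|+|\gamma_k||k\cdot\nabla\alpha_{k'}|$.

Descend from $(2r,3u/2)$ to $(r,u)$ in $l$ equal steps. The shifts in (S1) are at most $N^{-3/4}\le r/2l$. Cauchy's estimate costs $1/r$ on $\gamma$ and $2l/r$ on the other factor. The exponential weights absorb $|k'|$ at cost $2l/(eu)$ and $|k|$ at cost $2/(eu)$. Each step thus multiplies the norm by at most $l\lambda/e$, and $l^l\le e^l\,l!$. ∎

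**Lemma 2.** Take disjoint cubes $B\subset Q_q$ and $d\ge N^{-1/5}$. Let the core $B^\circ$ consist of the points of $B$ at distance at least $d$ from its boundary. On each cube let $\alpha,\gamma$ be real symbols with

$$\|\alpha\|_{3r,2u}=O(1),\qquad\lambda\le\tfrac12,\qquad\deg\gamma\le N^{1/10},\qquad\|\gamma\|_{3r,2u}\deg\gamma\le d/20 .$$

Set $X=\sum_B\Pi_B\operatorname{Op}(\gamma)\Pi_B$, $Y_t=e^{-itNX}$ and $\alpha^{(t)}=\sum_{l\le\ell}t^l\operatorname{ad}_\gamma^l\alpha/l!$. Then, for any matrix $\mathsf M$,

$$\|(Y_1^\dagger\mathsf MY_1-\operatorname{Op}\alpha^{(1)})\Pi_{B^\circ}\|\le\|(\mathsf M-\operatorname{Op}\alpha)\Pi_B\|+CN2^{-\ell}.$$

*Proof.* The unitary $Y_t$ commutes with $\Pi_B$. Let $B^*$ consist of the points of $B$ at distance at least $d/2$ from its boundary. The first $l_0=\lfloor Nd/(2\deg\gamma)\rfloor$ powers of $X$ cannot move a label from $B^\circ$ out of $B^*$. Since $l_0\ge2eN\|X\|$, the exponential series gives

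$$\|(1-\Pi_{B^*})Y_t\Pi_{B^\circ}\|\le2^{1-l_0}\le2^{-\ell}\qquad(0\le t\le1).$$

Differentiate $Y_{1-t}^\dagger\operatorname{Op}(\alpha^{(t)})Y_{1-t}\Pi_{B^\circ}$ in $t$. The middle factor becomes

$$\operatorname{Op}(\partial_t\alpha^{(t)})-iN[X,\operatorname{Op}\alpha^{(t)}].$$

On the range of $\Pi_{B^*}$ all hops stay in $B$, so this equals $-t^\ell\operatorname{Op}(\operatorname{ad}_\gamma^{\ell+1}\alpha)/\ell!$. By Lemma 1 its norm there is $O(\ell2^{-\ell})$. On the rest of the range of $\Pi_B$ its norm is $O(N)$. Integrating from $t=0$ to $1$ proves the claim. ∎

### B. The first two orders

Set $A=K+8$ and

$$L_j=q^{-(j+1)},\qquad r_j=q^{A(j+1)^2},\qquad u_j=2^{-j},\qquad\delta_j=h^{(4/5)(3/2)^j}.$$

Since $q\ge h^{1/(100A)}$ and $(j+2)^2\le8(3/2)^j$ for all $j\geq0$,

$$\delta_j\le r_{j+1}^{10}.\tag{S3}$$

Cubes of stage $j$ are half-open, have side $r_j$, and have cores defined by $d_j=r_j/L_j$. At stage $0$, tile space by such cubes and keep those inside $Q_q$. This loses a volume $O(q)$.

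For $Z=H_0$, Eq. (S2) gives $\bar\omega_k=-k\cdot\Omega$. For $0<|k|\le2$, this has modulus at least $q/2$ on $B[cq]$, for a small constant $c$. We can therefore solve $\operatorname{ad}_{\gamma_1}H_0=-V$. We then choose $\gamma_2$ so that $\operatorname{ad}_{\gamma_2}H_0$ cancels the nonconstant Fourier modes of $\frac12\operatorname{ad}_{\gamma_1}V$.

By (S1), the constant mode of $\frac12\operatorname{ad}_{\gamma_1}V$ is

$$\frac{(1+y_0)^2}4\sum_a\partial_a\frac{\sigma_a^2-I_a^2}{\Omega_a}+O(N^{-2})=(1+y_0)^2H_2+O(N^{-2}).$$

On neighbourhoods of radius of order $q$, the norms of $\gamma_1$ and $\gamma_2$ are $O(q^{-1})$ and $O(q^{-3})$. Apply Lemmas 1 and 2 with $\gamma=h\gamma_1+h^2\gamma_2$, for which $\lambda=O(hq^{-2})$. The new symbol is $H_0+h^2(W_0+P_0)$, where

$$W_0=(1+y_0)^2H_2+\sum_ay_aI_a,\qquad\|P_0\|_{r_0,u_0}\le Chq^{-6}+o(1)\le\delta_0 .$$

### C. The iteration

Write $\langle P\rangle$ for the constant Fourier mode of $P$. Suppose that at stage $j$ we have a unitary $U_j$ and, on each retained cube $B$, a real symbol $H_0+h^2(W_j+P_j)$ such that

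$$W_j=W_0+\sum_{i<j}\langle P_i\rangle,\qquad\|P_j\|_{r_j,u_j}\le\delta_j,$$

$$\big\|\big(U_j^\dagger\mathsf H(y)U_j-\operatorname{Op}[H_0+h^2(W_j+P_j)]\big)\Pi_{B^\circ}\big\|\le C(j+1)N2^{-\ell}.\tag{S4}$$

Section B provides this for $j=0$. We continue as long as $r_{j+1}\ge N^{-1/10}$.

**Transversality.** By Cauchy's estimate and (S3), the Hessian of $W_j-W_0$ in $(I,y)$ is $O(h^{1/2})$ on $B[r_j/2]$. That of $W_0$ is $O(q^{-4})$. So the Hessian of $W_j$ is bounded by $\mu=q^{-5}$. For $k\neq0$ put

$$\omega_k=k\cdot\nabla(H_0+h^2W_j),\qquad g_k=|Gk|+h^2|k|,$$

where $|Gk|$ is the Euclidean norm. Then $|\nabla_{I,y}\,\omega_k|\le\mu g_k$ on $B[r_j/2]$.

We claim that some fixed unit vector $v$ satisfies

$$|\partial_v\omega_k|\ge q^6g_k\qquad\text{throughout }B,\text{ at }y=0.\tag{S5}$$

If $|Gk|\ge2\mu h^2|k|$, take $v$ parallel to $Gk$. This gives $|\partial_v\omega_k|\ge|Gk|/2\ge g_k/3$.

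Otherwise $k$ lies within $O(\mu h^2|k|)$ of its projection onto $\ker G$. Take $v$ parallel to that projection. The term $H_0$ then contributes nothing, and Eq. (1) gives

$$\partial_v\omega_k\ge h^2|k|\,\big(c-O(h^{1/2})-O(\mu^2h^2)\big).$$

Since $g_k\le3\mu h^2|k|$ in this case, (S5) follows.

**Removing resonances.** Tile $B^\circ$ by cubes $B'$ of side $r_{j+1}$, which is possible because $1/q$ is an integer. Discard $B'$ if, at its centre and at $y=0$,

$$|\omega_k|\le q^{-7}g_kr_{j+1}\qquad\text{for some }0<|k|\le L_j .$$

On $B'[4r_{j+1}]$, the function $\omega_k$ varies by at most $q^{-6}g_kr_{j+1}$. The cubes discarded for a given $k$ thus lie in $\{|\omega_k|\le2q^{-7}g_kr_{j+1}\}$. By (S5), they occupy a fraction of $B$ of at most

$$q^{-14}r_{j+1}/r_j\le L_j^{14-2A}.$$

There are at most $L_j^{K+1}$ values of $k$. Including the boundary layer $B\setminus B^\circ$, we lose a fraction $O(1/L_j)$ of $B$.

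**Reducing the remainder.** On a retained cube, the divisors (S2) for $Z=H_0+h^2W_j$ obey $|\bar\omega_k|\ge h^2r_{j+1}$ on $B'[3r_{j+1}]$, for $0<|k|\le L_j$. Let $P_j^{<}$ contain these modes of $P_j$, and let $P_j^{>}$ contain the modes with $|k|>L_j$. Define

$$\gamma_k=\frac{h^2P_{j,k}}{i\bar\omega_k}\qquad(0<|k|\le L_j).$$

This symbol is real and satisfies $\operatorname{ad}_\gamma Z=-h^2P_j^<$ and $\|\gamma\|_{3r_{j+1},u_j}\le\delta_j/r_{j+1}$. With $(r,u)=(r_{j+1},u_{j+1})$, Eq. (S3) gives $\lambda\le\delta_j^{7/10}$.

We also have $L_j\le N^{1/10}$ and $d_{j+1}\ge r_{j+1}^2\ge N^{-1/5}$. Together with (S3), these give the remaining hypotheses of Lemma 2. Set $U_{j+1}=U_jY_1$. Then (S4) holds at stage $j+1$, with $W_{j+1}=W_j+\langle P_j\rangle$ and

$$P_{j+1}=P_j^>+\sum_{l=1}^{\ell}\frac{\operatorname{ad}_\gamma^lP_j}{l!}-\sum_{l=1}^{\ell-1}\frac{\operatorname{ad}_\gamma^lP_j^<}{(l+1)!}.$$

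Since $L_ju_{j+1}\ge2^j/(2q)$, Lemma 1 yields

$$\|P_{j+1}\|_{r_{j+1},u_{j+1}}\le e^{-2^j/(2q)}\delta_j+4\delta_j^{17/10}\le\delta_j^{3/2}=\delta_{j+1}.$$

Each step raises the degree by at most $(\ell+1)L_j$. All degrees therefore stay $O(N^{1/5})$, as assumed in Section A.

### D. End of the proof

The last stage $J$ is of order $\sqrt{\ln N}$, so $\delta_J$ is negligible. Let $\mathcal G$ consist of the labels in the cores of the final cubes. These cubes are much larger than a cell. The fraction of labels omitted is therefore $O(q+\sum_jL_j^{-1})+o(1)=O(h^\kappa)$.

Set $\phi_m=U_J|m\rangle$. Every factor of $U_J$ preserves each stage-0 cube and is the identity elsewhere. Since $r_0\le q^5$, this gives the support property. Equation (S4) gives the approximate eigenvalue $(H_0+h^2W_J)(m/N,y)$ for $m\in\mathcal G$.

Finally, multiply each $\langle P_i\rangle$, $i<J$, by a smooth cutoff supported in its cube and equal to one on the core. Let $w$ be the sum of these functions. It equals $W_J-W_0$ on the final cubes. Since $d_i\ge r_{i+1}$, Cauchy's estimate and (S3) give

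$$\|w\|_{C^3}\le C\sum_i\delta_ir_{i+1}^{-3}\le C\sum_i\delta_i^{7/10}\le h^{1/2}.$$

All bounds are uniform for $|y|_\infty\le N^{-1/2}$ and for $h$ in compact subsets of $(0,h_0)$. ∎
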